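\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\fg{\mathfrak g}
\def\Sc{\mathcal S^{\mathrm c}}
\def\cat{\operatorname{cat}}
\def\rk{\operatorname{rk}}
\def\Tor{\operatorname{Tor}}
\def\odd{\mathrm{odd}}
\def\even{\mathrm{even}}
\def\HH{\mathrm H}

\begin{document}

\title{\bf Dixmier's inequality for sh-Lie algebras\\ and the Hilali conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The main result of this paper reads as follows.

\noindent{\bf Theorem.} {\sl Let $X$ be a simply connected rationally elliptic
space whose minimal model carries a weight decomposition, and assign the slope
$w/(n-1)$ to a generator of degree $n$ and weight $w$. If the largest slope is
positive and is attained by a generator of odd degree, then}
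\[
\dim \HH^*(X;\mathbb Q)\ \geq\ 2\cat_0(X)\ \geq\ \dim \pi_*(X)\otimes\mathbb Q .
\]
\noindent Thus $X$ satisfies the Hilali conjecture. The sh-Lie algebra
$\pi_*(\Omega X)\otimes \mathbb Q$ may have non-zero brackets of any number of
different orders. The conjecture in full generality is not settled here.
\end{abstract}

\section{Introduction}

Our aim is a lower bound for the homology of a finite-dimensional minimal sh-Lie
algebra in terms of the dimension of that algebra. We obtain it by homological
perturbation theory.

The Lie algebra perturbation Lemma \cite{hueb} replaces the classifying coalgebra
$\mathcal C[\fg]$ of a differential graded Lie algebra $\fg$ over a field of
characteristic zero with a perturbed symmetric coalgebra on the suspension of
$\HH(\fg)$. It does not say how much homology survives the perturbation. Suppose
that $\fg$ is positively graded and that $\HH(\fg)$ and $\HH(\mathcal C[\fg])$ are
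finite-dimensional, so that, over $\mathbb Q$, $\fg$ models a rationally elliptic
space $X$. Hilali \cite{hilali} conjectured in 1990 that
$\dim \HH(\mathcal C[\fg])\geq\dim \HH(\fg)$, that is,
\begin{equation}\label{hil}
\dim \HH^*(X;\mathbb Q)\geq \dim\pi_*(X)\otimes\mathbb Q .
\end{equation}
The known cases include pure spaces \cite{hilali}, hyperelliptic spaces
\cite{bfmm}, two-stage spaces \cite{amann}, and spaces of formal dimension at most
twenty \cite{catmil}. For coformal spaces see \cite{rami}, and for a survey with a
view to algebraic varieties see \cite{yokura2}.

The prototype is Dixmier's theorem \cite{dixmier}: a nilpotent Lie algebra of
dimension $m$ has cohomology of dimension at least $2m$. The earlier work closest
to ours is that of Lupton \cite{lupton}. He proved
$\dim \HH^*(X;\mathbb Q)\geq 2\cat_0(X)$ when the differential of the minimal
model has a single word length and some odd generator is closed. Both arguments use
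the Wang sequence of a closed odd generator. We allow different word lengths to
occur together, and we do not require a closed odd generator.

Instead we use a grading by real numbers, the {\em level\/}. The ordinary
perturbation Lemma yields a resolution of the ground field over $\mathrm U\fg$
which has one generator for each element of a basis of $\HH(\mathcal C[\fg])$. The
level zero part of its differential turns out to be generically exact. This forces
certain ranks, a priori only rational numbers, to be integers. We then show that
only those levels at which the rank is non-zero contribute to the category.

The method does need an additional grading, and so it falls short of the whole
conjecture. It says nothing about simply connected spaces without a non-trivial
weight decomposition. When only even generators attain the largest slope, we
obtain merely the weaker bounds stated in the two Complements below.

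\section{The inequality}\label{statement}

We first fix the terminology. The ground field $k$ has characteristic zero. Let
$(\Lambda V,d)$ be a minimal Sullivan algebra \cite{fht}, and write $\HH^*$ for
its cohomology. We assume throughout that it is {\em elliptic\/}, that is, that
$V$ and $\HH^*$ are finite-dimensional. Except in Complement II (ii), we also
assume that $V=V^{\geq2}$.

The {\em Toomer invariant\/} $e$ is the least $j$ such that
$\Lambda V\to\Lambda V/\Lambda^{>j}V$ is injective on cohomology. We will use the
known relations
\begin{equation}\label{known}
\dim V^{\even}\leq\dim V^{\odd}\leq\cat(\Lambda V,d)=e ;
\end{equation}
see \cite{halperin}, \cite{felhal}, \cite{fhl}, or \S32 and \S38 of \cite{fht}.
For the minimal model of a space $X$, we have $\cat(\Lambda V,d)=\cat_0(X)$, and
$V$ is dual to $\pi_*(X)\otimes\mathbb Q$.

By a {\em level grading\/} we mean a decomposition
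\[
V=\bigoplus_{c\in\mathbb R,\ c\geq1}V_{(c)}
\]
into graded subspaces such that, levels being added under multiplication, $d$
raises the level by exactly $1$. Subscripts in parentheses always denote levels.
Signs and the words ``even'' and ``odd'' always refer to the original degree. The
degree itself is a level grading, and so is the word length when $d$ is quadratic.

\begin{Theorem}\label{main}
Suppose that $(\Lambda V,d)$ has a level grading such that $V_{(1)}$ contains a
non-zero element of odd degree. Then
\begin{equation}\label{factor}
\sum_c \dim \HH^*_{(c)}\,z^c=(1+z)\sum_c\rho_c\,z^c ,
\end{equation}
where the $\rho_c$ are non-negative integers, at least $\cat(\Lambda V,d)$ of
which are non-zero. Consequently
\begin{equation}\label{ineq}
\dim \HH^*\ \geq\ 2\cat(\Lambda V,d)\ \geq\ 2\dim V^{\odd}\ \geq\ \dim V .
\end{equation}
\end{Theorem}

Level gradings arise from weights. A {\em weight decomposition\/} is a
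decomposition $V=\bigoplus_{w\in\mathbb Z}V_w$ into graded subspaces such that $d$
preserves the weight. It is {\em positive\/} when $V_w=0$ for $w\leq0$. The {\em
slope\/} of a non-zero element of $V^n_w$ is $w/(n-1)$. Reversing all signs if
necessary, we can arrange that a non-trivial weight decomposition has a positive
slope.

Let $Z=V^{\even}\cap\ker d$. For a space $X$, the dimension of $Z$ is the rank of
the Hurewicz map on $\pi_{\even}(X)\otimes\mathbb Q$.

\medskip

\noindent{\bf Complement I.} {\sl The inequalities \eqref{ineq} hold in either of
the following cases.

{\rm (i)} For some weight decomposition, the largest slope is positive and is
attained by an odd generator.

{\rm (ii)} The algebraic group $\operatorname{Aut}(\Lambda V,d)$ contains a torus
of dimension greater than $\dim Z$.

\noindent If the largest slope of a weight decomposition is positive but is
attained only by even generators, then these generators are closed, and
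\begin{equation}\label{quadric}
\dim \HH^*\geq\dim V^{\odd}+1+\operatorname{rank}\,(\Phi\colon \HH^*\to \HH^*)
\end{equation}
for every non-zero quadratic form $\Phi$ in them that is homogeneous for the
degree.}

\medskip

Case (ii) applies, in particular, whenever there is a non-trivial weight
decomposition and no even generator is closed. This is the opposite extreme to
the pure and hyperelliptic cases, in which all even generators are closed.

The next two statements are elementary. They rest on classical arguments, and we
include them because they cover cases to which the theorem does not apply.

\medskip

\noindent{\bf Complement II.} {\sl {\rm (i)} If $(\Lambda V,d)$ has a positive
weight decomposition, then
\[
\dim \HH^*\geq 2(\dim V^{\odd}-\dim V^{\even}).
\]
Hence $\dim \HH^*\geq\dim V$ as soon as $\dim V^{\odd}\geq3\dim V^{\even}$.

{\rm (ii)} If $(\Lambda V,d)$ is an elliptic minimal Sullivan algebra with
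$V=V^{\geq1}$ and $V^1\neq0$, then $\dim \HH^*\geq2\dim V^{\odd}\geq\dim V$.}

\medskip

The complex minimal model of a simply connected smooth complex algebraic variety
has a positive weight decomposition, which comes from mixed Hodge theory
\cite{morgan}. Hence a rationally elliptic variety of this kind satisfies
\eqref{hil} whenever its largest slope occurs in odd degree, and also whenever its
odd homotopy rank is at least three times its even homotopy rank.

Statement (ii) gives \eqref{hil} for elliptic nilpotent spaces of finite type with
infinite fundamental group, that group being counted with its Hirsch length. For
abelian fundamental groups, the question is raised in \cite{yokura1}.

Some examples will indicate the scope of the theorem. When $d$ is quadratic and
the level is the word length, $\HH^*$ lies in the levels $0,1,\dots,e$. Then
\eqref{factor} forces $\rho_0,\dots,\rho_{e-1}$ to be positive, so that
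$\dim \HH^*_{(c)}\geq2$ for $0<c<e$. This is Dixmier's conclusion.

For examples with mixed word lengths, fix $r\geq1$ and $n\geq3$. Take generators
$t$, $x_i$ ($0\leq i\leq r$), and $y_j$ ($0\leq j\leq nr$), of degrees $3$,
$2(r+1-i)$, and $2n(r+1)-2j-1$, respectively. With $x(u)=\sum x_iu^i$ and
$y(u)=\sum y_ju^j$, put
\[
dt=0,\qquad dx(u)=t\,x'(u),\qquad dy(u)=x(u)^n+t\,y'(u),
\]
where the prime means differentiation with respect to $u$. This algebra is
elliptic, since the coefficients of $x(u)^n$ have only the trivial common zero. Of
its $r+1$ even generators, only one is closed. The theorem applies with $t$ and the
$x_i$ in level $1$ and the $y_j$ in level $n-1$.

The first inequality in \eqref{ineq} is an equality for spheres and for products of
two spheres. It fails without the hypothesis on $V_{(1)}$: for $n\geq2$, the space
$\mathbb C\mathrm P^n$ has total Betti number $n+1$ and category $n$.

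\section{Some technical preliminaries}\label{prelim}

Fix a level grading on $(\Lambda V,d)$. In this section, nothing is assumed about
$V_{(1)}$.

The graded dual of $(\Lambda V,d)$ is a symmetric coalgebra
$\Sc_{\mathcal D}[sL]$, where $sL$ is the dual of $V$ and $\mathcal D$ is a minimal
sh-Lie structure on $L$. We give the dual of $V_{(c)}$ the level $c$, and we let
the suspension $s$ raise the level by $1$. Then $L$ lies in degrees $\geq1$ and in
levels $\geq0$. Odd elements of $V_{(1)}$ correspond to even elements of $L_{(0)}$.

Let $\fg$ be Quillen's differential graded Lie algebra of $\Sc_{\mathcal D}[sL]$.
It is free, as a graded Lie algebra, on the desuspended coaugmentation coideal.
Hence it lies in degrees $\geq1$ and levels $\geq0$, and its differential lowers
both degree and level by $1$. Let $C=\mathcal C[\fg]$ be its classifying
coalgebra, and let $\mathrm F_jC$ be the span of the words of length at most $j$.

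The adjunction $\Sc_{\mathcal D}[sL]\to C$ is a level preserving morphism of
differential graded coalgebras, and its linear part induces an isomorphism
$L\cong \HH(\fg)$; see Appendix B of \cite{quillen} or \S\S22--24 of \cite{fht}. We
regard $L$ as a graded Lie algebra by means of this isomorphism. Since the
characteristic is zero, the adjunction is a homology isomorphism on the graded
objects associated with the word length filtrations, and therefore on each stage of
these filtrations. Dualizing the definition of the Toomer invariant, we find that
\begin{equation}\label{toomer}
e=\min\{\,j:\ \HH(\mathrm F_jC)\to \HH(C)\text{ is surjective}\,\}.
\end{equation}
We write $K=\HH(C)$. This is the dual of $\HH^*$, compatibly with levels.

Let $U=\mathrm U\fg$ be the enveloping algebra, with augmentation ideal $IU$. By
the Poincar\'e--Birkhoff--Witt theorem, $\HH(U)=\mathrm UL$. Let
\[
P=U\otimes_\tau C,\qquad P_j=U\otimes \mathrm F_jC\quad(j\geq0),\qquad P_{-1}=0,
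\]
where $\tau\colon C\to\fg$ is the universal twisting cochain. These are
differential graded left $U$-modules. In the spectral sequence of the filtration
$\{P_j\}$, the term $(E^1,d^1)$ is the standard free resolution
$\mathrm UL\otimes\Sc[sL]$ of $k$ over $\mathrm UL$. In particular, it is exact at
$E^1_i$ for $i\geq1$.

\begin{Lemma}\label{ghost}
For $j\geq0$, the projection $P/P_{j-1}\to P/P_j$ induces zero on homology.
\end{Lemma}

\begin{proof}
Let $z\in P_i$ satisfy $dz\in P_{j-1}$, and suppose that $i>j$. Then
$dz\in P_{i-2}$, so $z$ defines a $d^1$-cycle in $E^1_i$. Since $i\geq1$, this
cycle is a $d^1$-boundary. Thus there is $w\in P_{i+1}$ with $z-dw\in P_{i-1}$.
Repeating this step, we move $z$ into $P_j$ without changing its class in
$\HH(P/P_{j-1})$.
\end{proof}

Next we replace $P$ with a small model. Choose a contraction of $C$ onto $K$ that
is homogeneous for degree and level, with injection $\nabla$, projection $\pi$, and
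homotopy $h$, so that $dh+hd=\mathrm{Id}-\nabla\pi$. Tensoring with $U$, we get a
$U$-linear contraction of the untwisted tensor product $U\otimes C$ onto
$U\otimes K$. We denote its constituents by the same letters.

The differential of $P$ differs from the untwisted one by a $U$-linear
perturbation $\partial$, which maps $U\otimes C_n$ into $IU\otimes C_{\leq n-2}$;
here the subscripts are degrees. Thus $h\partial$ strictly lowers the degree in
$C$, and the ordinary perturbation Lemma \cite{brown}, \cite{gugenheim} applies. It
says that, with
\[
\delta=\sum_{n\geq0}\pi\partial(-h\partial)^n\nabla,\qquad
\nabla_\partial=\sum_{n\geq0}(-h\partial)^n\nabla ,
\]
the object $M=(U\otimes K,\ d_U+\delta)$ is a chain complex and
$\nabla_\partial\colon M\to P$ is the injection of a contraction. All constituents
of that contraction are $U$-linear.

Two properties of $M$ will be needed. First, since $\partial$ takes values in
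$IU\otimes C$, the morphism $k\otimes_U\nabla_\partial$ is
$\nabla\colon K\to C$. Second, since $\delta$ lowers the level by $1$ and $U$ has
no negative levels,
\begin{equation}\label{shape}
\delta\bigl(K_{(c)}\bigr)\subseteq\bigoplus_{a\geq0}U_{(a)}\otimes K_{(c-1-a)} .
\end{equation}
In particular,
\[
M_{\leq c}=U\otimes\bigoplus_{a\leq c}K_{(a)},\qquad
M_{<c}=U\otimes\bigoplus_{a<c}K_{(a)}
\]
are differential graded submodules of $M$.

The following lemma is an instance of a standard argument, which goes back to
\cite{kelly}; see \cite{abi} for flags in differential modules.

\begin{Lemma}\label{flag}
Suppose that $M$ has a filtration
$0=M^0\subseteq M^1\subseteq\dots\subseteq M^{\ell+1}=M$ by differential graded
submodules such that each $M^{j+1}/M^j$ is a free graded $U$-module with a basis
consisting of cycles. Then $e\leq\ell$.
\end{Lemma}

\begin{proof}
Let $\varphi_j\colon M\to P/P_{j-1}$ be induced by $\nabla_\partial$. We claim
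that, for $0\leq j\leq\ell+1$, it is $U$-linearly homotopic to a morphism $\psi_j$
which vanishes on $M^j$. For $j=0$ there is nothing to prove.

Given $\psi_j$, let $\psi\colon M/M^j\to P/P_j$ be its composite with the
projection. By Lemma \ref{ghost}, $\psi$ sends each of the basis cycles of
$M^{j+1}/M^j$ to a boundary. A choice of bounding elements defines a $U$-linear map
$\sigma\colon M^{j+1}/M^j\to P/P_j$ of degree $1$ with $d\sigma+\sigma d=\psi$ on
$M^{j+1}/M^j$. Since $M/M^{j+1}$ is free as a graded $U$-module, $\sigma$ extends
$U$-linearly to $M/M^j$. Now $\psi_{j+1}=\psi-d\sigma-\sigma d$ has the required
properties.

Thus $\varphi_{\ell+1}\colon M\to P/P_\ell$ is $U$-linearly null-homotopic.
Applying $k\otimes_U-$, we see that $K\to C\to C/\mathrm F_\ell C$ induces zero on
homology. Hence $\HH(\mathrm F_\ell C)\to \HH(C)$ is surjective, and
\eqref{toomer} gives the assertion.
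\end{proof}

Take the degree as level grading, and filter $M$ by the distinct non-zero
submodules $M_{\leq c}$. Then Lemma \ref{flag} and \eqref{known} yield the familiar
estimate
\begin{equation}\label{easy}
\#\{\,n:\ \HH^n\neq0\,\}\ \geq\ e+1\ \geq\ \dim V^{\odd}+1 .
\end{equation}
To gain the factor $2$, we need a filtration with fewer steps.

\section{The main step}\label{step}

From now on, $V_{(1)}$ contains a non-zero odd element. Equivalently, the even part
$\mathfrak e$ of the Lie subalgebra $L_{(0)}$ is non-zero.

Let $L_+$ be the ideal of $L$ spanned by the elements of positive level, and let
\[
N=\mathrm U(L_{(0)})=\HH(U)_{(0)}=U_{(0)}/dU_{(1)} .
\]
We give $N$ the zero differential. Annihilating the positive levels defines a
morphism $U\to N$ of differential graded algebras. By \eqref{shape}, the complex
$F=N\otimes_UM$ is the direct sum of the free $N$-modules $F_c=N\otimes K_{(c)}$,
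and its differential has the components
\[
\delta_c\colon F_{c+1}\longrightarrow F_c\qquad(c\in\mathbb R).
\]

\begin{Lemma}\label{finite}
For every $c$, the space $\ker\delta_{c-1}/\operatorname{im}\delta_c$ is
finite-dimensional.
\end{Lemma}

\begin{proof}
The contraction of $P$ onto $M$ is $U$-linear and homogeneous for the level. Hence
the space in question is the level $c$ part of the homology of
$N\otimes_UP=N\otimes_\tau C$. Filter this complex by word length. A word of length
$i$ has level at least $i$, so the filtration is finite in each level. The
resulting spectral sequence has $E^1=N\otimes\Sc[sL]$ and
$E^2=\Tor^{\mathrm UL}(N,k)$.

As a right $\mathrm UL$-module, $N$ is $k\otimes_{\mathrm UL_+}\mathrm UL$, and
$\mathrm UL$ is free over $\mathrm UL_+$. Therefore
\[
E^2\cong\Tor^{\mathrm UL_+}(k,k),
\]
compatibly with levels. The right-hand side is a subquotient of $\Sc[sL_+]$. The
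latter is finite-dimensional in each level, since $sL_+$ is finite-dimensional and
lies in positive levels.
\end{proof}

The ring $N$ may have zero divisors, since an odd element of $L_{(0)}$ may have
square zero. However, $N$ is free of rank $2^r$ over $\mathrm U\mathfrak e$, where
$r$ is the dimension of the odd part of $L_{(0)}$, and $\mathrm U\mathfrak e$ is a
Noetherian domain. Let $\mathcal K$ be its skew field of fractions. For a finitely
generated left $N$-module $Q$, put
\[
\rk Q=2^{-r}\dim_{\mathcal K}\bigl(\mathcal K\otimes_{\mathrm U\mathfrak e}Q\bigr).
\]
This rank is additive on short exact sequences, and $\rk N=1$. It is positive on
every non-zero submodule of a finitely generated free $N$-module, because such a
submodule is torsion-free over $\mathrm U\mathfrak e$. Since $\mathfrak e\neq0$,
the algebra $\mathrm U\mathfrak e$ is infinite-dimensional, and so the rank vanishes
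on modules of finite dimension over $k$. This is the only place where the
hypothesis on $V_{(1)}$ is used. Define
\[
\rho_c=\rk(\operatorname{im}\delta_c),\qquad D=\{\,c:\ \rho_c\neq0\,\}.
\]

\begin{Lemma}\label{ranks}
The numbers $\rho_c$ are non-negative integers, and
\begin{equation}\label{balance}
\dim K_{(c)}=\rho_c+\rho_{c-1}.
\end{equation}
If $c\notin D$, then $\delta_{c-1}\colon F_c\to F_{c-1}$ is injective.
\end{Lemma}

\begin{proof}
By Lemma \ref{finite}, $\rk(\ker\delta_{c-1})=\rho_c$. Since
$\rk F_c=\dim K_{(c)}$, additivity gives \eqref{balance}. We have $\rho_c=0$ for
$c<0$, whence
\[
\rho_c=\sum_{i\geq0}(-1)^i\dim K_{(c-i)}\in\mathbb Z .
\]
If $\rho_c=0$, then $\ker\delta_{c-1}$ is a submodule of rank zero of a free
module, and so it is zero.
\end{proof}

The next lemma transfers this information about the level zero coefficients to the
whole module $M$.

\begin{Lemma}\label{descent}
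If $c\notin D$, then every cycle of $M_{\leq c}$ is homologous, within
$M_{\leq c}$, to a cycle of $M_{<c}$.
\end{Lemma}

\begin{proof}
Let $z=\sum_{a\leq c}z_a$ be a cycle, where $z_a\in U\otimes K_{(a)}$. Write
$\delta'$ for the component of $\delta$ that maps $U\otimes K_{(c)}$ to
$U\otimes K_{(c-1)}$. By \eqref{shape}, $\delta$ lowers the level in $K$ by at least
$1$. Hence the components of the equation $(d_U+\delta)z=0$ in $U\otimes K_{(c)}$
and in $U\otimes K_{(c-1)}$ are
\begin{equation}\label{two}
d_Uz_c=0,\qquad d_Uz_{c-1}+\delta'z_c=0 .
\end{equation}

Again by \eqref{shape}, the matrix of $\delta'$ has its entries in $U_{(0)}$. These
entries are cycles, and their classes in $N$ form the matrix of $\delta_{c-1}$.
Thus the map induced by $\delta'$ on $d_U$-homology is
\[
\mathrm UL\otimes_N\delta_{c-1}\colon\
\mathrm UL\otimes K_{(c)}\longrightarrow\mathrm UL\otimes K_{(c-1)} .
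\]
This map is injective, because $\delta_{c-1}$ is injective by Lemma \ref{ranks} and
$\mathrm UL$ is a free right $N$-module. According to \eqref{two}, it annihilates
the class of $z_c$. Therefore $z_c=d_Uw$ for some $w\in U\otimes K_{(c)}$, and
$z-(d_U+\delta)w$ lies in $M_{<c}$.
\end{proof}

\section{The proof of the inequality}

We begin with Theorem \ref{main}. Since $K$ is dual to $\HH^*$, Lemma \ref{ranks}
gives \eqref{factor}, with non-negative integers $\rho_c$. The set $D$ is finite,
say
\[
D=\{c_1<c_2<\dots<c_\ell\}.
\]
Here $c_1=0$, because $\rho_0=\dim K_{(0)}=1$. It remains to prove that
$e\leq\ell$. Put $c_{\ell+1}=\infty$ and
\[
M^0=0,\qquad M^j=M_{\leq c_j}\quad(1\leq j\leq\ell),\qquad M^{\ell+1}=M .
\]
We verify the hypothesis of Lemma \ref{flag}. The module $M^1$ is free on the
cycle $1$.

Let $1\leq j\leq\ell$. Choose a basis of
$\bigoplus_{c_j<c\leq c_{j+1}}K_{(c)}$ that is homogeneous for degree and level.
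Let $b$ be a member of this basis, of level $c$. Its differential $\delta b$ is a
cycle of $M_{\leq c-1}$. Since $c-1<c_{j+1}$, no element $a$ of $D$ satisfies
$c_j<a\leq c-1$. Apply Lemma \ref{descent}, from the top down, to the finitely many
levels of $K$ in this range. We obtain an element $w_b\in M_{\leq c-1}$, of the
same degree as $b$, such that
\[
(d_U+\delta)(b-w_b)\in M_{\leq c_j}=M^j ;
\]
when $c-1\leq c_j$, we take $w_b=0$. The substitution $b\mapsto b-w_b$ is
unitriangular with respect to the level in $K$. Hence the elements $b-w_b$ form a
$U$-basis of $M^{j+1}/M^j$, and they are cycles there.

Lemma \ref{flag} now yields $e\leq\ell$. Setting $z=1$ in \eqref{factor}, we find
\[
\dim \HH^*=2\sum_c\rho_c\geq2\ell\geq2e .
\]
Together with \eqref{known}, this proves Theorem \ref{main}.

\medskip

We turn to Complement I. Given a weight decomposition with largest slope $\mu>0$,
assign to $V^n_w$ the level
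\[
n-\frac w\mu .
\]
This number is at least $1$, with equality precisely when the slope is $\mu$. Since
$d$ raises $n$ by $1$ and preserves $w$, we have defined a level grading. In case
(i), Theorem \ref{main} therefore applies.

Suppose instead that $V_{(1)}$ consists of even elements, and let $v\in V_{(1)}$.
The element $dv$ is decomposable and has level $2$, so it lies in
$\Lambda^2V_{(1)}$. That space is concentrated in even degrees, whereas $dv$ is
odd. Hence $dv=0$, and so
\begin{equation}\label{closed}
V_{(1)}\subseteq Z .
\end{equation}
Given $\Phi\in\Lambda^2V_{(1)}$ as in the statement, adjoin an odd generator $y$ of
level $1$ with $dy=\Phi$. The resulting minimal algebra is simply connected and
elliptic. By the Gysin sequence, its cohomology has dimension
$2(\dim \HH^*-\operatorname{rank}\Phi)$. By Theorem \ref{main}, this dimension is at
least $2(\dim V^{\odd}+1)$, which is \eqref{quadric}.

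In case (ii), we may extend the ground field so that the torus $T$ splits; this
changes neither $e$ nor the dimensions involved. We may also replace $V$ with a
$T$-stable graded complement of the decomposables in $\Lambda^{\geq1}V$. We choose
this complement as follows. The image of the cocycles in the indecomposables is
$T$-stable, and we lift it equivariantly to cocycles. The even part of this image
is the dual of the even Hurewicz image, and $\dim Z$ in (ii) is to be understood
for generators chosen in this way, that is, as the dimension of that even part.

Since $\dim T>\dim Z$, there is a non-trivial one-parameter subgroup of $T$ which
acts trivially on $Z$. It defines a non-trivial weight decomposition in which $Z$
has weight zero. After reversing signs if necessary, the largest slope is positive.
The generators of largest slope then do not lie in $Z$, so \eqref{closed} fails.
Thus one of them is odd, and we are in case (i). This proves Complement I.

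\medskip

Finally we prove Complement II. For (i), put
$p=\dim V^{\odd}-\dim V^{\even}$; we may assume that $p\geq1$. The weights being
positive, each weight space of $\Lambda V$ is a finite-dimensional complex. Taking
Euler characteristics, we get
\[
\sum_{n,w}(-1)^n\dim \HH^n_w\,z^w=
\prod_w(1-z^w)^{\dim V_w^{\odd}-\dim V_w^{\even}} .
\]
This is a non-zero polynomial with a zero of order exactly $p$ at $z=1$. After
cancellation, it takes the form
\[
z^{\alpha_1}+\dots+z^{\alpha_a}-z^{\beta_1}-\dots-z^{\beta_a},
\]
where $a\geq1$, no $\alpha_i$ equals a $\beta_j$, and $2a\leq\dim \HH^*$. The order
of the zero implies that $\sum\alpha_i^\nu=\sum\beta_i^\nu$ for $1\leq\nu<p$. If
$a<p$, Newton's identities would force the two families of exponents to coincide.
Hence $a\geq p$, as asserted. This is the classical bound in the
Prouhet--Tarry--Escott problem; see \cite{boring}.

For (ii), we follow Dixmier's argument. Since $V^1\neq0$, there is a closed
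generator $t$ of degree $1$. Write
\[
\Lambda V=\Lambda(t)\otimes\Lambda V',\qquad d=d'+t\,\theta .
\]
Then $(\Lambda V',d')$ is a minimal Sullivan algebra, and $\theta$ is a derivation
of degree zero which commutes with $d'$. In a suitable ordering of the generators,
$\theta$ maps each generator to a polynomial in the preceding ones, so $\theta$ is
nilpotent in each degree. The Wang sequence reads
\[
0\to\operatorname{coker}\bigl(\theta|\HH^{n-1}(\Lambda V')\bigr)\to
\HH^n(\Lambda V)\to\ker\bigl(\theta|\HH^n(\Lambda V')\bigr)\to0 .
\]

Let $S$ and $S'$ be the sets of degrees in which $\Lambda V$ and $\Lambda V'$ have
non-zero cohomology. For $n\in S'$, both the kernel and the cokernel of $\theta$ on
$\HH^n(\Lambda V')$ are non-zero. Hence $S=S'\cup(S'+1)$. In particular, $S'$ is
finite, so $\Lambda V'$ is elliptic, and
\[
\#S\geq\#S'+1,\qquad \dim \HH^*(\Lambda V)\geq2\,\#S' .
\]
By induction on $\dim V^1$, the first of these inequalities extends the estimate
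$\#S\geq\dim V^{\odd}+1$ in \eqref{easy} to all elliptic minimal Sullivan algebras.
The same induction extends the inequality $\dim V^{\even}\leq\dim V^{\odd}$.
Applying the estimate to $\Lambda V'$, we get $\#S'\geq\dim V^{\odd}$, and
therefore
\[
\dim \HH^*(\Lambda V)\geq2\dim V^{\odd}\geq\dim V .
\]
This proves Complement II.

\begin{thebibliography}{99}

\bibitem{amann} M. Amann: A note on the Hilali conjecture. Forum Math.
\textbf{29} (2017), {\tt arXiv:1501.02975}.

\bibitem{abi} L. L. Avramov, R.-O. Buchweitz, and S. Iyengar: Class and rank of
differential modules. Invent. Math. \textbf{169} (2007), 1--35.

\bibitem{boring} P. Borwein and C. Ingalls: The Prouhet--Tarry--Escott problem
revisited. Enseign. Math. \textbf{40} (1994), 3--27.

\bibitem{brown} R. Brown: The twisted Eilenberg--Zilber theorem. Celebrazioni
Archimedee del Secolo XX, Simposio di topologia (1964), 33--37.

\bibitem{catmil} S. Cattalani and A. Milivojevi\'c: Verifying the Hilali conjecture
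up to formal dimension twenty, {\tt arXiv:2210.00607}.

\bibitem{dixmier} J. Dixmier: Cohomologie des alg\`ebres de Lie nilpotentes. Acta
Sci. Math. Szeged \textbf{16} (1955), 246--250.

\bibitem{felhal} Y. F\'elix and S. Halperin: Rational L.-S. category and its
applications. Trans. Amer. Math. Soc. \textbf{273} (1982), 1--37.

\bibitem{fhl} Y. F\'elix, S. Halperin, and J.-M. Lemaire: The rational LS category
of products and of Poincar\'e duality complexes. Topology \textbf{37} (1998),
749--756.

\bibitem{fht} Y. F\'elix, S. Halperin, and J.-C. Thomas: Rational homotopy theory.
Graduate Texts in Mathematics \textbf{205}, Springer, 2001.

\bibitem{bfmm} J. Fern\'andez de Bobadilla, J. Fres\'an, V. Mu\~noz, and
A. Murillo: The Hilali conjecture for hyperelliptic spaces. In: Mathematics without
boundaries, Springer, 2014, 21--36.

\bibitem{gugenheim} V. K. A. M. Gugenheim: On the chain complex of a fibration.
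Illinois J. Math. \textbf{16} (1972), 398--414.

\bibitem{halperin} S. Halperin: Finiteness in the minimal models of Sullivan.
Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem{hilali} M. R. Hilali: Action du tore $\mathbb T^n$ sur les espaces
simplement connexes. Thesis, Universit\'e Catholique de Louvain, 1990.

\bibitem{hueb} J. Huebschmann: The Lie algebra perturbation Lemma. arXiv preprint,
2007.

\bibitem{kelly} G. M. Kelly: Chain maps inducing zero homology maps. Proc.
Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem{lupton} G. Lupton: The rational Toomer invariant and certain elliptic
spaces. Contemp. Math. \textbf{316} (2002), 135--146.

\bibitem{morgan} J. W. Morgan: The algebraic topology of smooth algebraic
varieties. Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem{quillen} D. Quillen: Rational homotopy theory. Ann. of Math. \textbf{90}
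(1969), 205--295.

\bibitem{rami} Y. Rami: On the cohomology of elliptic coformal spaces,
{\tt arXiv:1912.09050}.

\bibitem{yokura1} S. Yokura: The Hilali conjecture on product of spaces,
{\tt arXiv:1912.03850}.

\bibitem{yokura2} S. Yokura: Hilali conjecture and complex algebraic varieties,
{\tt arXiv:2407.06548}.

\end{thebibliography}
\end{document}
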